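\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle_N}
\newcommand{\tn}{\tilde n}
\newcommand{\tc}{\tilde c}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{\bfseries Microscopic derivation of local and nonlocal\\ Navier--Stokes--Cahn--Hilliard systems\\ with singular potential}
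\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent\textbf{Abstract.}
We derive incompressible diffuse-interface models with the Flory--Huggins potential from a system of $N$ particles of two species. The particles follow Newton's equations, perturbed by a momentum-conserving thermostat and by Kawasaki exchanges. All three mechanisms preserve the same Gibbs measure. For equal masses, the hydrodynamic limit is the Model~H, in its local or nonlocal version according to the pair potential. For unequal masses and constant mobility, it is the Abels--Garcke--Gr\"un model, including its relative mass flux. In two and three dimensions, we prove convergence of the empirical fields and propagation of chaos at a rate algebraic in $N$, as long as the macroscopic solution is smooth and separated from the pure phases. For the Model~H with constant mobility, this covers all finite times in two dimensions, and the hydrodynamic and nonlocal-to-local limits can be taken simultaneously at arbitrary relative speeds.
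\tableofcontents
\end{small}

\section{Introduction}

Diffuse-interface models describe a mixture of two incompressible fluids by a velocity $v$ and a phase-field $c$, where $c=\pm1$ marks the pure fluids. These models were obtained from phenomenological arguments and from continuum thermodynamics. We show that they also govern the large-scale behavior of a particle system.

Let $\Omega=\R^d/\mathbb Z^d$ with $d\in\{2,3\}$. Given the densities $\rho_\pm>0$ of the two fluids and a temperature $\theta>0$, we write
\[
\bar\rho=\frac{\rho_++\rho_-}2,\qquad \rho'=\frac{\rho_+-\rho_-}2,\qquad \rho(s)=\bar\rho+\rho's,\qquad \ell=\frac{\theta\rho'^2}{2\bar\rho}.
\]
With $D_t=\partial_t+v\cdot\nabla$, the macroscopic system in $\Omega\times(0,T)$ is
\begin{subequations}\label{sys}
\begin{align}
&\rho(c)D_tv+(\mathbf J\cdot\nabla)v-\Div\big((\nu+\ell m(c))\nabla v\big)+\nabla p=\mu\nabla c,\qquad \Div v=0,\label{sysa}\\
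&D_tc=\Div\big(m(c)\nabla\mu\big),\qquad \mathbf J=-\rho'm(c)\nabla\mu,\label{sysb}\\
&\mu=\cL c+F'(c)-\theta_0c.
\end{align}
\end{subequations}
Here $p$ is the pressure, $\mu$ the chemical potential, $m$ the mobility, $\nu$ and $\theta_0$ are positive constants, and
\[
F(s)=\tfrac\theta2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big].
\]
The main examples for $\cL$ are $\cL_0=-\Delta$ and the nonlocal operators $\cL_\eps c=(J_\eps*1)c-J_\eps*c$, $\eps>0$.

If $\rho_+=\rho_-$, then $\mathbf J=0$ and $\ell=0$, and \eqref{sys} is the \emph{Model~H}. We refer to \cite{HH,GPV,Abels} for its local version and to \cite{CFG} for its nonlocal version. If $\rho_+\neq\rho_-$ and $m$ is constant, \eqref{sys} is the \emph{AGG model} of Abels, Garcke and Gr\"un \cite{AGG} with viscosity $\nu+\ell m$.

In the absence of flow, Giacomin and Lebowitz \cite{GL} derived a nonlocal Cahn--Hilliard equation from Kawasaki dynamics with a Kac potential. Transferring this justification to the local equation is a main motivation for the study of the limit $\eps\to0$; see \cite{MRST,AH,ES}. In the presence of flow, that limit was established by Abels and Terasawa \cite{AT}. Hurm, Knopf and Poiatti \cite{HKP}, whose work is our starting point, obtained convergence rates for the Model~H. These results compare two continuum models, and to our knowledge neither of the two has been derived rigorously from particle dynamics.

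The closest results concern parts of the problem. Cahn--Hilliard type equations without flow were obtained from Ginzburg--Landau lattice models in \cite{BLO} and from a kinetic equation in \cite{EMPS}. The Navier--Stokes equations for a single fluid were derived from lattice gases in \cite{EMY,QY,BL,WALG}. Bastea, Esposito, Lebowitz and Marra \cite{BELM} studied the hydrodynamics of a Vlasov--Boltzmann mixture with a segregating interaction. They also pointed out that the correct coupling between the Cahn--Hilliard and Navier--Stokes equations was unclear.

We consider particles of masses $\rho_\pm$ that interact through a stiff repulsion and a species-dependent potential. Nearby particles are coupled by an isotropic version of the thermostat of dissipative particle dynamics \cite{EW}, and they exchange their species at rates satisfying detailed balance. Theorem~\ref{thm1} shows that the hydrodynamic limit is \eqref{sys}. The logarithmic potential arises as the entropy of mixing. The term $(\mathbf J\cdot\nabla)v$, which ensures thermodynamic consistency and frame indifference in \cite{AGG}, arises from the momentum carried by the exchanged mass. The thermal fluctuations of this momentum produce the additional viscosity $\ell m$.

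The proof uses Yau's relative entropy method \cite{Yau}, which was applied to Hamiltonian systems with noise in \cite{OVY}. We work with a modulated free energy in the sense of \cite{BJW}. The use of a strong repulsion to enforce incompressibility follows \cite{HKI}. The main obstacle is that the microscopic mobility degenerates in pure phases, while the limit equation may be of fourth order. The entropy production can therefore be controlled only on configurations that are already very close to the macroscopic solution. We kill the process at a high rate outside this set. A single differential inequality then bounds both the entropy and the probability of being killed. This plays the role of the stopping arguments in pathwise mean-field proofs such as \cite{LP}.

\paragraph{Outline of this paper.}
Section~\ref{sec2} introduces the assumptions and the particle system, and Section~\ref{sec3} states the results. The hydrodynamic limit is proved in Section~\ref{sec4}. In Section~\ref{sec5}, we combine it with the nonlocal-to-local limit.

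\section{Notation and preliminaries}\label{sec2}

\subsection{Notation}

\begin{enumerate}[label=(N\arabic*),leftmargin=*]
\item \textbf{Averages and differences.} We write $\av{y_i}=N^{-1}\sum_iy_i$. The symbols $x_{ij},\sigma_{ij},u_{ij},w_{ij},y_{ij}$ denote the differences $x_i-x_j$, and so on. For a function $z$ on $\Omega$, we set $z_i=z(x_i)$ and $z_{ij}=z_i-z_j$, unless another definition is given.

\item \textbf{Norms.} The $L^2(\Omega)$-norm is $\|\cdot\|$, and $\langle\cdot,\cdot\rangle$ is the pairing of measures and functions. For a length $r>0$, we write $\Theta_r=r^{-d}\Theta(\cdot/r)$ and define
\[
\|z\|_r=\|(1-r^2\Delta)^{-2}z\|,\qquad z^\sharp(x)=\max_{l\le4}\sup_{|x'-x|\le R_0r}r^l|\nabla^lz(x')|,\qquad [z]=\|z^\sharp\|,
\]
with $R_0$ from \ref{A3}. Changing $R_0$ changes $[z]$ by a bounded factor. By duality, the product rule and Sobolev's inequality on balls of radius $r$,
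\begin{equation}\label{norms}
|\langle y,z\rangle|\le C\|y\|_r[z],\qquad [z'z]\le C\|z'\|_{C^4}[z],\qquad [z]\le C\sum_{l\le6}r^l\|\nabla^lz\|.
\end{equation}
In particular, $[\Theta_r*y]\le C\|y\|_r$ for $\Theta\in C_c^\infty(\R^d)$, and $[z]\le C\|z\|$ if all frequencies of $z$ are $O(1/r)$.
\end{enumerate}

\subsection{Assumptions}

\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{A1} The operator $\cL$ is a Fourier multiplier with even symbol $\hat\cL$. There is $C_0>0$ such that
\[
0\le\hat\cL(\xi)\le C_0|\xi|^2\ \text{ for all }\xi,\qquad \hat\cL(\xi)\ge\theta_0+C_0^{-1}\ \text{ for }|\xi|\ge C_0.
\]
We split $\cL-\theta_0=A+R$, where $A$ has the symbol $\max\{\hat\cL-\theta_0,C_0^{-1}\}$. The symbol of $R$ is then bounded and vanishes for $|\xi|\ge C_0$.

\item\label{A2} The lengths $r=r_N\to0$ and $\delta=\delta_N$ satisfy, for some fixed $\varsigma>0$,
\[
r\ge N^{-1/14},\qquad r^{1/60}\le\delta\le r^{\varsigma}.
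\]

\item\label{A3} The function $\psi$ is the square of a smooth radial function supported in $B_{R_0}$. It satisfies $\psi(0)>0$, $\int\psi=1$ and $\int\psi\,x\otimes x\,dx=2I$. The operator $\chi_\delta$ is the Fourier multiplier with symbol $\chi(\delta\xi)$, where $\chi\in C_c^\infty(\R^d;[0,1])$ is radial and equals $1$ near the origin.

\item\label{A4} The mobility $m\in C^\infty(-1,1)$ is positive, and $b(s):=\theta m(s)/(1-s^2)$. We fix smooth functions $b_N:\R\to[\delta,\delta^{-1}]$ which agree with $b$ on any given compact subset of $(-1,1)$ once $N$ is large.
\end{enumerate}

\begin{remark}\label{remJ}
Let $J\in W^{1,1}(\R^d)$ be nonnegative, radial and compactly supported with $\int J\,x\otimes x\,dx=2I$, and let $J_\eps=\eps^{-d-2}J(\cdot/\eps)$. Then $\hat\cL_\eps(\xi)=\eps^{-2}\int J(x)(1-\cos(\eps\xi\cdot x))\,dx$, and hence
\begin{equation}\label{symb}
C^{-1}\min\{|\xi|^2,\eps^{-2}\}\le\hat\cL_\eps(\xi)\le|\xi|^2,\qquad \big|\hat\cL_\eps(\xi)-|\xi|^2\big|\le C\eps^2|\xi|^4.
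\end{equation}
Thus \ref{A1} holds with one constant $C_0$ for all sufficiently small $\eps\ge0$. It also holds for each fixed $\eps>0$ with $\int J_\eps>\theta_0$.
\end{remark}

\subsection{The particle system}

Particle $i$ has position $x_i\in\Omega$, momentum $P_i\in\R^d$ and species $\sigma_i\in\{\pm1\}$. Its mass is $M_i=\rho(\sigma_i)$ and its velocity is $w_i=P_i/M_i$. The state space carries the product of Lebesgue and counting measures. The empirical fields are
\[
n^N=\av{\delta_{x_i}},\qquad c^N=\av{\sigma_i\delta_{x_i}},\qquad j^N=\av{P_i\delta_{x_i}}.
\]
Let $W\in C^4(\Omega)$ be the kernel of $(1-r^2\Delta)^{-4}$, which is positive and decays exponentially on the scale $r$. Let $V$ be the smooth kernel of $(\cL-\theta_0)\chi_\delta$. We define
\[
H=\sum_i\frac{|P_i|^2}{2M_i}+\frac1{2N}\sum_{i,j}\big[r^{-8}W(x_{ij})+\sigma_i\sigma_jV(x_{ij})\big],\qquad \omega_{ij}=\frac{\psi_r(x_{ij})}{Nr^2}.
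\]
The dynamics is the Markov process with generator $L_H+L_T+L_X$, given as follows.

\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item \textbf{Newton's equations.} $L_H=\sum_i(w_i\cdot\nabla_{x_i}-\nabla_{x_i}H\cdot\nabla_{P_i})$.

\item \textbf{Thermostat.} With $\partial_{ij}=\nabla_{P_i}-\nabla_{P_j}$,
\[
L_T=\nu\sum_{i<j}\omega_{ij}\big(\theta\,\partial_{ij}\cdot\partial_{ij}-w_{ij}\cdot\partial_{ij}\big).
\]

\item \textbf{Kawasaki exchange.} The exchange of the pair $(i,j)$ swaps $\sigma_i$ and $\sigma_j$. The excess mass is transferred at the center-of-mass velocity:
\[
P_i\mapsto P_i-\frac{M_i-M_j}{M_i+M_j}(P_i+P_j),\qquad P_j\mapsto P_j+\frac{M_i-M_j}{M_i+M_j}(P_i+P_j).
\]
This is a measure-preserving involution which conserves momentum and kinetic energy. For equal masses it only swaps the species. Writing $\Delta_{ij}$ for the increment of a function under this map, we set
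\[
L_X=\sum_{i<j}k_{ij}\Delta_{ij},\qquad k_{ij}=\omega_{ij}\beta_{ij}e^{-\Delta_{ij}H/(2\theta)}.
\]
Here $\beta=b_N(\chi_\delta c^N)$, and $\beta_{ij}$ is the value of $\beta$ at the midpoint of $x_i$ and $x_j$. As the kernel of $\chi_\delta$ is even, $\beta_{ij}$ is invariant under the exchange of $(i,j)$.
\end{enumerate}

With respect to the Gibbs weight $e^{-H/\theta}$, the operator $L_H$ is antisymmetric, while $L_T$ and $L_X$ are symmetric. The total momentum and the number of particles of each species are conserved. The plain Kawasaki rates $\beta\equiv1$ correspond to $m(s)=(1-s^2)/\theta$. The factor $\beta$ serves only to produce other mobilities.

\subsection{Known results and important tools}

\begin{lemma}\label{tools}
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item Let $g$ be a probability density and let $f\ge0$ with $\int f\le1$. If $\int e^Yg\le e^L$ with $L\ge0$, then $\int Yf\le\int f\ln(f/g)+L+1$.
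\item Let $\mathsf M$ be a symmetric matrix of operator norm at most $\frac14$. For a standard Gaussian vector $y$,
\[
\ln\mathbb E\,e^{y\cdot\mathsf My}\le\tr\mathsf M+2\tr\mathsf M^2.
\]
If $\mathsf M\ge0$, this also holds for independent centered $y_i$, each with values in an interval of length $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the usual entropy inequality for $f/\int f$. In (b), the Gaussian expectation equals $\det(I-2\mathsf M)^{-1/2}$. For the last claim, write $e^{y\cdot\mathsf My}=\mathbb E'e^{\sqrt2\,y\cdot\mathsf M^{1/2}y'}$ with a standard Gaussian $y'$ and use Hoeffding's bound $\mathbb E\,e^{ty_i}\le e^{t^2/2}$.
\end{proof}

\section{Main results}\label{sec3}

\subsection{The hydrodynamic limit}

We call a solution of \eqref{sys} \emph{regular on $[0,T]$} if it is smooth on $\Omega\times[0,T]$ and $\max|c|<1$. Its local equilibrium is the one-particle density
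\[
g_t(x,P,\sigma)=\frac{1+\sigma c(x,t)}2\,\big(2\pi\theta\rho(\sigma)\big)^{-d/2}\exp\Big(-\frac{|P-\rho(\sigma)v(x,t)|^2}{2\theta\rho(\sigma)}\Big).
\]
We measure the distance between the particles and the solution by
\[
\cZ=\|n^N-1\|_{H^{-2}}^2+\|c^N-c\|_{H^{-2}}^2+\|j^N-\rho(c)v\|_{H^{-2}}^2.
\]

\begin{theorem}\label{thm1}
Suppose that \ref{A1}--\ref{A4} hold, and let $(v,p,c,\mu)$ be a regular solution of \eqref{sys} on $[0,T]$. Let $f^N_t$ be the law of the particle system started from $g_0^{\otimes N}$, and let $f^{N,k}_t$ be its $k$-particle marginal. Then there exist $C$ and $N_0$ such that
\begin{equation}\label{main}
\mathbb E\min\big\{1,\cZ(t)^{1/2}\big\}\le C\sqrt r,\qquad \big\|f^{N,k}_t-g_t^{\otimes k}\big\|_{L^1}\le C\sqrt{kr}
\end{equation}
for all $N\ge N_0$, $k\le N$ and $t\in[0,T]$. The constants depend on $\cL$ only through $C_0$. They depend on the solution only through $T$, $\max|c|$ and bounds on finitely many of its derivatives.
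\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The choice $r=N^{-1/14}$ gives the rate $N^{-1/28}$. We have not optimized the exponents. The dynamics does not depend on the solution or on $T$, and no smallness is assumed. In particular, the phase separation regime $\theta<\theta_0$ is included.
\item For the local Model~H with constant mobility, smooth data with $\max|c_0|<1$ generate a strictly separated strong solution, globally if $d=2$ and for a short time if $d=3$; see \cite[Proposition~2.4]{HKP}. It is smooth by parabolic regularity. Hence, for $d=2$, \eqref{main} holds for every $T$. For strong solutions of the AGG model, see \cite{Gio}.
\item The interaction is moderate in the sense of \cite{Oel}: its range tends to zero, but each particle has many neighbors. We do not treat boundaries or weak solutions. The open problem of global strict separation for $d=3$ (see \cite[Remark~2.5]{HKP}) is not resolved here.
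\end{enumerate}
\end{remark}

\subsection{The simultaneous nonlocal-to-local limit}

\begin{theorem}\label{thm2}
Suppose that \ref{A2}--\ref{A4} hold with $\rho_+=\rho_-$ and constant $m$. Let $(v,p,c,\mu)$ be a regular solution of the local Model~H on $[0,T]$, and define $g_0$ and $\cZ$ by this solution. Then there exist $C,N_0,\eps_0>0$ such that for all $N\ge N_0$ and $\eps\in[0,\eps_0]$, the particle system with $\cL=\cL_\eps$ from Remark~\ref{remJ} and initial law $g_0^{\otimes N}$ satisfies
\[
\sup_{t\in[0,T]}\mathbb E\min\big\{1,\cZ(t)^{1/2}\big\}\le C\big(\sqrt r+\eps^2\big).
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm1}}\label{sec4}

Throughout this section, $N$ is large. All constants have the dependence stated in the theorem. In particular, they do not depend on $N$, $t$ or the state of the particles.

\subsection{The modulated free energy and the killed process}

We introduce the smooth fields
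\[
\lambda=F'(c),\quad \kappa=\frac{1-c^2}\theta,\quad \kappa'=-\frac{2c}\theta,\quad \Phi=\theta\ln\Big(2\cosh\frac\lambda\theta\Big),\quad \varpi=\Phi+p-\mu c.
\]
They satisfy $\kappa\,d\lambda=dc$, $d\Phi=c\,d\lambda$, $m(c)=\kappa b(c)$ and $\frac{1+\sigma c}2=e^{(\sigma\lambda-\Phi)/\theta}$. We further set $\alpha=\frac12\min b(c)$ and
\begin{gather*}
u_i=w_i-v(x_i),\qquad s_i=\sigma_i-c(x_i),\qquad \tn=n^N-1,\qquad \tc=c^N-c,\\
\phi=A\chi_\delta\tc,\qquad \zeta=\lambda+(A+R)\chi_\delta c+R\chi_\delta\tc,\qquad q=\|\tc\|_r,\qquad Q=\|\nabla\phi\|.
\end{gather*}
Then $\av{s_i\delta_{x_i}}=\tc-c\tn$ and $V*c^N=\phi+\zeta-\lambda$. Since $\tc$ has total variation at most $2$, every state satisfies
\begin{equation}\label{crude}
\|\nabla\phi\|_{L^\infty}\le C\delta^{-6},\qquad \|\zeta\|_{C^8}\le C.
\end{equation}
The modulated energy and the local Gibbs weight are
\[
\cE=\tfrac12r^{-8}\|\tn\|_r^2+\tfrac12\langle\tc,\phi\rangle,\qquad G=g_t^{\otimes N}\exp\Big(-\frac N\theta\big(\cE-\langle\tn,\varpi\rangle\big)\Big).
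\]
Both summands of $\cE$ are nonnegative. By Young's inequality,
\begin{equation}\label{press}
|\langle\tn,\varpi\rangle|+|\langle\tn,D_t\varpi\rangle|\le\tfrac12\cE+Cr^8.
\end{equation}

We call a configuration $(x,\sigma)$ \emph{good} at time $t$ if
\begin{equation}\label{good}
\|\tn\|_r\le r^4\qquad\text{and}\qquad\|\tc\|_{H^{-2}}\le\delta^{15}.
\end{equation}
Choose a smooth permutation-invariant function $K(t,x,\sigma)\in[0,1]$ which equals $1$ where \eqref{good} fails and vanishes where \eqref{good} holds with halved right-hand sides. Let $f=f_t$ be the density of the process killed at the rate $r^{-13}K$. Then $f$ is symmetric, and
\begin{equation}\label{mass}
f_t\le f_t^N,\qquad \frac{d}{dt}\int f=-r^{-13}\int Kf.
\end{equation}

The function $\hat f=fe^{H/\theta}$ solves $\partial_t\hat f=(-L_H+L_T+L_X-r^{-13}K)\hat f$, and $\ln\hat f_0$ is affine in $P$. For fixed $N$, the drift is $C^3$ and affine in $P$, while the noise coefficients and jump rates are smooth and independent of $P$. Neither friction nor jumps increase the kinetic energy. The Feynman--Kac formula therefore shows that $\hat f$ is positive and of class $C^2$, and that $1/\hat f$, $\hat f$ and its first two derivatives are $O(e^{C_N|P|})$. The Gaussian factor $e^{-H/\theta}$ thus justifies all differentiations and integrations by parts below.

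With $h=f/G$, we define
\[
\mathcal H=\frac1N\int f\ln\frac f{g_t^{\otimes N}},\qquad \cF=\frac\theta N\int f\ln h+C_1r.
\]
By Lemma~\ref{tools}(a), $\mathcal H\ge-1/N$. In view of \eqref{press}, we can fix $C_1$ such that
\begin{equation}\label{coerc}
\theta|\mathcal H|+\frac12\int\cE f+r\le\cF.
\end{equation}
As the particles are initially independent,
\begin{equation}\label{init}
\cF(0)\le CN^{-1}\big(r^{-8-d}+\delta^{-2-d}\big)+C_1r\le Cr.
\end{equation}

\subsection{Estimates for good configurations}

\begin{lemma}\label{lemgood}
Every good configuration has the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item For fixed $\Theta\in C_c^\infty(\R^d)$, we have $\Theta_r*n^N=\int\Theta+O(r^2)$. Each ball of radius $r$ contains at most $CNr^d$ particles, and $r^2\sum_{j\ne i}\omega_{ij}=1+O(r^2)$.
\item We have $\av{z^\sharp(x_i)^2}\le C[z]^2$ and $\|\av{y_i\delta_{x_i}}\|_r^2\le C\av{y_i^2}$. In particular, $q\le C$.
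\item The functions $\phi$ and $\beta$ are bounded in $C^8$, $\beta\ge\alpha$, and $[\nabla\phi]\le CQ\le C$. Moreover,
\[
\|\zeta-\mu\|_{C^8}+[\beta-b(c)]\le C(q+r),\qquad [\nabla(\beta-b(c))]\le C(q+Q+r).
\]
\item If $z$ is bounded in $C^4$, then $\sum_j\omega_{ij}\beta_{ij}z_{ij}=-\Div(\beta\nabla z)(x_i)+O(r)$. The same holds with $\beta$ replaced by $1$.
\item Let $\Gamma(x,x')$ be supported in $|x-x'|\le R_0r$, and let its derivatives of order $l\le4$ be bounded by $Cr^{-d-l}\min\{z^\sharp(x),z^\sharp(x')\}$. Integrate $\Gamma$ against $n^N$ or $c^N$ in each variable. Replacing $n^N$ by $1$ and $c^N$ by $c$ changes the result by at most $C(q+r)[z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z$ is supported in a ball of radius $Cr$ and $|\nabla^lz|\le Cr^{-d-l}$ for $l\le4$, then
\begin{equation}\label{bump}
|\langle\tn,z\rangle|\le Cr^{4-d/2}\le Cr^2.
\end{equation}
This gives (a), and (a) implies the first bound in (b). By (a) and Sobolev's inequality, $\av{z_i^2}\le C\|(1-r^2\Delta)^2z\|^2$. The second bound in (b) follows by duality.

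For (c), we have $\|\chi_\delta\tc\|_{H^{12}}\le C\delta^{-14}\|\tc\|_{H^{-2}}\le C\delta$. Since $c$ is smooth and $\delta\le r^\varsigma$, also $\|\chi_\delta c-c\|_{H^{12}}\le Cr$. Hence $\phi$ is bounded in $C^8$ and $\beta=b(\chi_\delta c^N)\ge\alpha$. Moreover, $\beta-b(c)$ is the product of $\chi_\delta\tc+(\chi_\delta c-c)$ and a function bounded in $C^8$. The remaining claims follow from \eqref{norms}, from the bounds $\|\chi_\delta\tc\|\le Cq$ and $\|\nabla\chi_\delta\tc\|\le C_0Q$, and from
\[
\zeta-\mu=(A+R)(\chi_\delta c-c)+R\chi_\delta\tc.
\]

In (d), \eqref{bump} lets us replace the sum by an integral with an error $O(r)$. Taylor's formula and \ref{A3} then give the claim.

For (e), integrate $\Gamma$ in one variable against one of $n^N,c^N,1,c$. By (a), the derivatives of order $l\le4$ of the result are bounded by $Cr^{-l}z^\sharp$. Pairing it with $\tc$ or $\tn$ gives at most $C(q+r)[z]$. We apply this to one variable after the other.
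\end{proof}

Next we construct local averages of particle velocities. Fix a smooth $\eta\ge0$ with $\int\eta=1$, supported in a ball $B_{r_0}$ such that $\psi>0$ on $B_{3r_0}$. For $y\in(\R^d)^N$, let
\[
\pi_j(x)=\frac{\eta_r(x-x_j)}{\sum_k\eta_r(x-x_k)},\qquad \bar y(x)=\sum_j\pi_j(x)y_j,\qquad |y|_\omega^2=\frac1N\sum_{i<j}\omega_{ij}|y_{ij}|^2.
\]

\begin{lemma}\label{lemav}
For good configurations,
\[
\av{|y_i-\bar y(x_i)|^2}\le Cr^2|y|_\omega^2,\qquad [\nabla\bar y]\le C|y|_\omega,\qquad [\bar y]\le\|\bar y\|+Cr|y|_\omega.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lemgood}(a), $r^l|\nabla^l\pi_j|\le C/(Nr^d)$ for $l\le5$. Thus $\pi_j(x_i)\le Cr^2\omega_{ij}$, and Jensen's inequality gives the first bound. For $1\le l\le5$, we have $\nabla^l\bar y=\sum_{j,k}(\nabla^l\pi_j)\pi_k\,y_{jk}$. Therefore
\[
r^{2l}|\nabla^l\bar y(x)|^2\le\frac C{N^2r^{2d}}\sum_{x_j,x_k\in B_{r_0r}(x)}|y_{jk}|^2.
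\]
Taking local suprema and integrating gives the second bound. The third follows from the second.
\end{proof}

A \emph{short-range form} is a function $\mathcal B=N^{-1}\sum_{i,j}u_i\cdot\mathsf C_{ij}u_j$, where the matrices $\mathsf C_{ij}$ depend measurably on $(t,x,\sigma)$ and satisfy $|\mathsf C_{ij}|\le Cr^2\omega_{ij}$. On good configurations, $\|\bar u\|^2$ is such a form. To deal with large velocities, we use
\[
\vartheta(u)=(1+|u|)^2\min\{1,r(1+|u|)\}.
\]

\begin{lemma}\label{lemneg}
Let $Y$ be one of $\mathbf 1_{\rm good}\mathcal B$, $\mathbf 1_{\rm good}\,q^2$, $\av{\vartheta(u_i)}$ and $\cZ$. Then $\int Yf\le C\cF$. Moreover, for some $\gamma>0$,
\begin{equation}\label{conc}
\int e^{\gamma N\cZ}g_t^{\otimes N}\le C.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{tools}(a) and \eqref{coerc}, it suffices to show that $\ln\int e^{\gamma NY}g_t^{\otimes N}\le CNr$ for a small constant $\gamma>0$. Note that $r^{-d}\le Nr$.

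Given $(x,\sigma)$, the $u_i$ are independent centered Gaussians with covariance $\theta I/M_i$. On good configurations, the matrix $(\mathsf C_{ij})$ has bounded row and column sums, and $\sum_i|\mathsf C_{ii}|+\sum_{i,j}|\mathsf C_{ij}|^2\le Cr^{-d}$. Lemma~\ref{tools}(b) gives the claim for $\mathcal B$.

Next, fix positions with $\|\tn\|_r\le r^4$. Parts (a) and (b) of Lemma~\ref{lemgood} use only this condition. We have $q^2\le2\|\av{s_i\delta_{x_i}}\|_r^2+Cr^8$, and the $s_i$ are independent and centered. The nonnegative quadratic form $N\|\av{s_i\delta_{x_i}}\|_r^2$ has bounded norm by Lemma~\ref{lemgood}(b), and its trace is $W(0)\le Cr^{-d}$. Hence Lemma~\ref{tools}(b) applies again.

For the third function, $\int e^{\gamma\vartheta}g_t\le1+\gamma\int\vartheta e^{\gamma\vartheta}g_t\le1+Cr$.

Finally, $N\cZ$ is a sum of squared Fourier coefficients with the summable weights $(1+|\xi|^2)^{-2}$. Each coefficient is a normalized sum of independent, centered, uniformly sub-Gaussian vectors. Jensen's inequality over $\xi$ yields \eqref{conc}.
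\end{proof}

\subsection{The entropy production}

We have
\[
\frac{d\cF}{dt}=\frac\theta N\int f\big((L_H+L_T+L_X)\ln h-\partial_t\ln G\big)-\frac\theta{Nr^{13}}\int Kf(1+\ln h),
\]
and we treat the contributions one at a time.

\paragraph{Step 1: Newton's equations.}
Let $S=-\frac\theta N\ln G$, that is,
\[
S=\big\langle\tfrac12M_i|u_i|^2-\sigma_i\lambda_i+\Phi_i+\tfrac{d\theta}2\ln(2\pi\theta M_i)\big\rangle_N+\cE-\langle\tn,\varpi\rangle.
\]
Since $\int fL_H\ln f=0$, the terms with $L_H$ and $\partial_t$ contribute $\int\cR_Hf$, where $\cR_H=(\partial_t+L_H)S$. The force on particle $i$ is $-r^{-8}\nabla W*\tn-\sigma_i\nabla(\phi+\zeta-\lambda)$, evaluated at $x_i$. Furthermore,
\begin{align*}
(\partial_t+L_H)\cE={}&\av{u_i\cdot(r^{-8}\nabla W*\tn+\sigma_i\nabla\phi)(x_i)}\\
&+r^{-8}\langle\tn,v\cdot\nabla W*\tn\rangle+\langle\tc,v\cdot\nabla\phi\rangle-\int\phi\,D_tc.
\end{align*}
The first line cancels against the corresponding part of the derivative of $\av{\frac12M_i|u_i|^2}$. Let $\Lambda=(1-r^2\Delta)^2$ and $y=W*\tn\in H^6$. Since $\Div v=0$,
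\[
|\langle\tn,v\cdot\nabla y\rangle|=\Big|\int\Lambda y\,\big(\Lambda(v\cdot\nabla y)-v\cdot\nabla\Lambda y\big)\Big|\le C\|\Lambda y\|^2=C\|\tn\|_r^2.
\]
Together with \eqref{sysb} and \eqref{press}, this yields
\begin{equation}\label{RH}
\begin{aligned}
\cR_H\le{}&-\langle\tc,D_t\lambda\rangle+\langle\tc,v\cdot\nabla\phi\rangle+\int m(c)\nabla\mu\cdot\nabla\phi+C(\cE+r)\\
&+\av{\mathsf b_i^H\cdot u_i}-\av{\nabla v(x_i):(M_iu_i\otimes u_i-\theta I)}.
\end{aligned}
\end{equation}
Here $\mathsf b_i^H=-\sigma_i\nabla(\zeta-\lambda)-s_i\nabla\lambda-M_iD_tv-\nabla\varpi$, evaluated at $x_i$. Using $M_i=\rho(c)+\rho's_i$, the definition of $\varpi$ and \eqref{sysa}, we obtain
\begin{equation}\label{bH}
\mathsf b_i^H=(\mathbf J\cdot\nabla)v-\Div\big((\nu+\ell m(c))\nabla v\big)-s_i(\nabla\mu+\rho'D_tv)-\sigma_i\nabla(\zeta-\mu).
\end{equation}

\paragraph{Step 2: The thermostat.}
We have $\theta\,\partial_{ij}G=-u_{ij}G$. Hence, for fixed $(t,x,\sigma)$ and any vector field $\mathsf a$ that is affine in $P$,
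\begin{equation}\label{ibp}
\int\mathsf a\cdot u_{ij}\,f\,dP=\theta\int(\partial_{ij}\cdot\mathsf a+\mathsf a\cdot\partial_{ij}\ln h)f\,dP.
\end{equation}
We insert $w_{ij}=u_{ij}+v_{ij}$ into $L_T$. The part without $v_{ij}$ is symmetric with respect to $G$, and the rest is a drift independent of $P$. The thermostat therefore contributes $\int(\cR_T-\cD)f$, where
\[
\cR_T=-\nu\Big\langle u_i\cdot\sum_j\omega_{ij}v_{ij}\Big\rangle_N,\qquad \cD=\frac{\nu\theta^2}N\sum_{i<j}\omega_{ij}|\partial_{ij}\ln h|^2.
\]

\paragraph{Step 3: The exchanges.}
Let $\Psi=H-NS$, so that $\ln h=\ln\hat f-\Psi/\theta$. Suppose that $\tau_{ij}$ is bounded and changes sign under the exchange of $(i,j)$. We apply $\ln s\le\tau_{ij}-1+se^{-\tau_{ij}}$ with $s=\exp(\Delta_{ij}\ln\hat f)$. As $k_{ij}e^{-H/\theta}$ is invariant under the exchange, a change of variables gives
\[
\int fk_{ij}\Delta_{ij}\ln\hat f\le\int fk_{ij}\big(\tau_{ij}-1+e^{\tau_{ij}}\big).
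\]
Hence the exchanges contribute at most $\int\cR_Xf$, where
\begin{equation}\label{RX}
\cR_X=\frac1N\sum_{i<j}k_{ij}\big[\theta(\tau_{ij}-1+e^{\tau_{ij}})-\Delta_{ij}\Psi\big].
\end{equation}
The vector $U_{ij}=\frac{P_i+P_j}{M_i+M_j}-\frac{v_i+v_j}2$ is invariant under the exchange. We may therefore choose
\[
\tau_{ij}=\frac1\theta\Big(\Delta_{ij}\Psi+\frac{\alpha N}{\beta_{ij}}\Delta_{ij}\cE\Big)\mathbf 1_{\{|U_{ij}|\le1/r\}}.
\]
The term with $\alpha$ will produce a dissipation of order $Q^2$. A direct computation gives
\begin{equation}\label{incr}
\begin{gathered}
\Delta_{ij}H\simeq-\sigma_{ij}(\phi+\zeta-\lambda)_{ij},\qquad N\Delta_{ij}\cE\simeq-\sigma_{ij}\phi_{ij},\\
\Delta_{ij}\Psi\simeq-\sigma_{ij}\big(\zeta_{ij}+\rho'v_{ij}\cdot U_{ij}\big).
\end{gathered}
\end{equation}
Here $\simeq$ means equality up to the self-interaction of the pair, which is $O(\delta^{-5}/N)=O(r^{13})$.

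\paragraph{Step 4: The killing.}
By \eqref{press}, $G\le g_t^{\otimes N}\exp(-\frac N{2\theta}\cE+CNr^8)$. Where $K>0$, we have $\cE\ge\frac18$ or $\cZ\ge\frac14\delta^{30}\ge\frac14\sqrt r$. Thus \eqref{conc} gives $\int KG\le Ce^{-L}$, where $L=c_1N\sqrt r$ for some $c_1>0$. Since $h(1+\ln h)\ge Lh-e^L$ and $Nr^{14}\ge1$,
\[
-\frac\theta{Nr^{13}}\int Kf(1+\ln h)\le-c_1\theta r^{-25/2}\int Kf+Cr.
\]
With $\cR=\cR_H+\cR_T+\cR_X$, we have shown
\begin{equation}\label{prod}
\frac{d\cF}{dt}+c_1\theta r^{-25/2}\int Kf\le\int(\cR-\cD)f+Cr.
\end{equation}

We also need a rough bound that holds for every state. By \eqref{crude}, \eqref{incr} and $r\delta^{-7}\le1$, the quantities $\Delta_{ij}H$ and $\tau_{ij}$ are bounded whenever $\omega_{ij}\ne0$. Moreover, $\sum_j\omega_{ij}\le Cr^{-5}$ and $\beta\le r^{-1}$. Hence $|\cR_T|+|\cR_X|\le Cr^{-6}\av{1+|u_i|}$. Using \eqref{RH} and $|u|^2\le r^{-2}+\vartheta(u)$, we conclude
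\begin{equation}\label{bad}
\cR\le C\big(r^{-12}+\cE+\av{\vartheta(u_i)}\big).
\end{equation}

\subsection{The entropy production on good configurations}

\begin{proposition}\label{key}
There is a short-range form $\mathcal B$ such that for every good configuration,
\[
\int(\cR-\cD)f\,dP\le\int\Big(C\big(r+\cE+q^2+\av{\vartheta(u_i)}\big)+\mathcal B\Big)f\,dP.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: Expansion of the exchange term.}
Only pairs with $\sigma_i\ne\sigma_j$ contribute to \eqref{RX}. For these, $M_i+M_j=2\bar\rho$ and
\begin{equation}\label{com}
\frac{M_iy_i+M_jy_j}{2\bar\rho}=\frac{y_i+y_j}2+\frac{\rho'\sigma_{ij}}{4\bar\rho}\,y_{ij}.
\end{equation}
We define
\[
a_{ij}(y)=\rho'v_{ij}\cdot\frac{M_iy_i+M_jy_j}{2\bar\rho},\qquad X_{ij}=\beta_{ij}\zeta_{ij}+2\alpha\phi_{ij},\qquad e_{ij}=\frac{\sigma_{ij}^2}{2\theta}=\frac{1-\sigma_i\sigma_j}\theta.
\]
By \eqref{incr} and \eqref{com}, $\Delta_{ij}\Psi\simeq-\sigma_{ij}(\zeta_{ij}+a_{ij}(u))-\ell e_{ij}|v_{ij}|^2$.

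Let $|U_{ij}|\le1/r$ and put $E=N\Delta_{ij}\cE/\beta_{ij}$. Up to an error $O(r^3(1+|U_{ij}|)^3)$, the product of $e^{-\Delta_{ij}H/(2\theta)}$ and the bracket in \eqref{RX} equals
\[
(\Delta_{ij}\Psi+2\alpha E)\Big(1+\frac{\Delta_{ij}\Psi-\Delta_{ij}H}{2\theta}\Big)+\frac{\alpha^2E^2}{2\theta}.
\]
We multiply by $\beta_{ij}$ and sort the terms by their degree in $u$. Up to an error of the same size, we obtain $I^0_{ij}+I^1_{ij}(u)+I^2_{ij}$ with
\begin{align*}
I^0_{ij}&=-\sigma_{ij}X_{ij}+e_{ij}\big(X_{ij}(\lambda-\phi)_{ij}+\alpha^2\phi_{ij}^2/\beta_{ij}\big),\\
I^1_{ij}(y)&=-\beta_{ij}\sigma_{ij}a_{ij}(y)+e_{ij}a_{ij}(y)\big(\beta_{ij}(\zeta+\lambda)_{ij}+(2\alpha-\beta_{ij})\phi_{ij}\big),\\
I^2_{ij}&=\beta_{ij}e_{ij}\big(a_{ij}(u)^2-\ell|v_{ij}|^2\big).
\end{align*}
If $|U_{ij}|>1/r$, both the exact expression and these three terms are $O(r^2|U_{ij}|^2)$. In either case, the error is at most $Cr^2(\vartheta(u_i)+\vartheta(u_j))$. Therefore
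\[
\cR\le\cR_0+\cR_1(u)+\cR_2+C\big(r+\cE+\av{\vartheta(u_i)}\big),
\]
where
\begin{align*}
\cR_0&=\frac1N\sum_{i<j}\omega_{ij}I^0_{ij}-\langle\tc,D_t\lambda\rangle+\langle\tc,v\cdot\nabla\phi\rangle+\int m(c)\nabla\mu\cdot\nabla\phi,\\
\cR_1(y)&=\frac1N\sum_{i<j}\omega_{ij}I^1_{ij}(y)+\Big\langle\Big(\mathsf b_i^H-\nu\sum_j\omega_{ij}v_{ij}\Big)\cdot y_i\Big\rangle_N,\\
\cR_2&=\frac1N\sum_{i<j}\omega_{ij}I^2_{ij}-\av{\nabla v(x_i):(M_iu_i\otimes u_i-\theta I)}.
\end{align*}

\medskip\noindent\textbf{Step 2: The Cahn--Hilliard part.}
Let
\[
X=\beta\nabla\zeta+2\alpha\nabla\phi,\qquad \Xi=X\otimes\nabla(\lambda-\phi)+\frac{\alpha^2}\beta\nabla\phi\otimes\nabla\phi,\qquad \Theta=\tfrac12\psi\,x\otimes x.
\]
Lemma~\ref{lemgood}(d) and Taylor's formula give
\[
\frac1N\sum_{i<j}\omega_{ij}I^0_{ij}=\langle c^N,\Div X\rangle+\frac1\theta\langle n^N,\Xi:\Theta_r*n^N\rangle-\frac1\theta\langle c^N,\Xi:\Theta_r*c^N\rangle+O(r).
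\]
We insert $n^N=1+\tn$ and $c^N=c+\tc$ and recall that $\int\Theta=I$. By \eqref{norms}, the term quadratic in $\tc$ is $O(q^2)$. Hence the right-hand side equals
\[
\langle c^N,\Div X\rangle+\int\kappa\tr\Xi+\langle\tc,\kappa'\tr\Xi\rangle+O(r+q^2).
\]
As $\kappa\nabla\lambda=\nabla c$, we have $\int c\Div X+\int\kappa X\cdot\nabla\lambda=0$. With $X_0=b(c)\nabla\mu$, equation \eqref{sysb} reads $D_t\lambda=\Div X_0+\kappa'X_0\cdot\nabla\lambda$. Any pairing of $\tc$ with the product of $\nabla\phi$ and a function bounded in $C^4$ is $O(qQ)$. It follows that
\begin{align*}
\cR_0={}&\big\langle\tc,\Div(X-X_0)+\kappa'(X-X_0)\cdot\nabla\lambda\big\rangle-\int\kappa(X-X_0)\cdot\nabla\phi\\
&+\alpha^2\int\frac\kappa\beta|\nabla\phi|^2+O(r+q^2+qQ).
\end{align*}
By Lemma~\ref{lemgood}(c), $X-X_0=2\alpha\nabla\phi+X_1$ with $[X_1]\le C(q+r)$ and $[\Div X_1]\le C(q+Q+r)$. Moreover, $\langle\tc,\Delta\phi\rangle\le0$, because $A\chi_\delta$ has a nonnegative symbol. Since $\beta\ge\alpha$, we find $c_2>0$ such that
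\begin{equation}\label{R0}
\cR_0\le-\alpha\int\kappa|\nabla\phi|^2+C(r+q^2+qQ)\le-c_2Q^2+C(r+q^2).
\end{equation}

\medskip\noindent\textbf{Step 3: The momentum balance.}
We claim that for all $y\in(\R^d)^N$,
\begin{equation}\label{claim}
|\cR_1(y)|\le C(q+r)|y|_\omega+C(q+Q+r)\|\bar y\|.
\end{equation}
Write $\cR_1(y)=\av{\mathsf b_i\cdot y_i}$. Up to bounded terms, $\mathsf b_i$ equals $-\frac{\rho'M_i}{2\bar\rho}\sum_j\omega_{ij}\beta_{ij}\sigma_{ij}v_{ij}$. The part of this sum containing $\sigma_i$ is bounded by Lemma~\ref{lemgood}(d). In the part containing $\sigma_j$, we expand $\beta_{ij}v_{ij}$ at $x_i$ and use $(x\psi)_r*c=O(r)$. This gives
\[
|\mathsf b_i|\le C+Cr^{-1}\big|(x\psi)_r*\tc\big|(x_i),\qquad\text{and hence}\qquad \av{|\mathsf b_i|^2}^{1/2}\le C\,\frac{q+r}r.
\]
By Lemma~\ref{lemav}, replacing $y_i$ by $z_i$, where $z=\bar y$, changes $\cR_1$ by at most $C(q+r)|y|_\omega$.

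Let $\approx$ denote equality up to $C(q+r)[\nabla z]+C(q+Q+r)[z]$. By Lemma~\ref{lemav} and $q,Q\le C$, such errors are admissible in \eqref{claim}. First, \eqref{bH} and Lemma~\ref{lemgood}(b)--(d) yield
\begin{equation}\label{m1}
\Big\langle\Big(\mathsf b_i^H-\nu\sum_j\omega_{ij}v_{ij}\Big)\cdot z_i\Big\rangle_N\approx\int(\mathbf J\cdot\nabla)v\cdot z+\ell\int m(c)\nabla v:\nabla z.
\end{equation}
Next, for $l,l'\in\{0,1\}$,
\begin{equation}\label{two}
\frac1{2N}\sum_{i,j}\omega_{ij}\beta_{ij}\sigma_i^l\sigma_j^{l'}\,v_{ij}\cdot z_{ij}\approx\int c^{\,l+l'}\beta\,\nabla v:\nabla z.
\end{equation}
Indeed, Lemma~\ref{lemgood}(e), with $\nabla z$ in place of $z$, turns the sum into a double integral. There we write $z(x+x')-z(x)=\int_0^1(x'\cdot\nabla)z(x+sx')\,ds$, shift $x$ by $sx'$, and expand the smooth factors. The error is $O(r\|\nabla z\|)$.

By \eqref{com} and symmetry, the first part of $I^1_{ij}(z)$ contributes
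\[
-\rho'\Big\langle\sigma_iz_i\cdot\sum_j\omega_{ij}\beta_{ij}v_{ij}\Big\rangle_N+\frac1{2N}\sum_{i,j}\omega_{ij}\beta_{ij}(\rho'\sigma_i-\ell e_{ij})\,v_{ij}\cdot z_{ij}.
\]
By Lemma~\ref{lemgood}(d) and \eqref{two}, this is
\begin{equation}\label{m2}
\begin{aligned}
&\approx\rho'\int c\,z\cdot\Div(\beta\nabla v)+\int(\rho'c-\ell\kappa)\beta\,\nabla v:\nabla z\\
&=-\rho'\int\beta(\nabla c\cdot\nabla)v\cdot z-\ell\int\kappa\beta\,\nabla v:\nabla z.
\end{aligned}
\end{equation}
In the second part of $I^1_{ij}(z)$, the term with $\phi_{ij}$ contributes $O(Q[z])$. Replacing $\zeta$ by $\mu$ costs $O((q+r)[z])$, and replacing $a_{ij}(z)$ by $\rho'v_{ij}\cdot z_i$ costs $O(r[\nabla z])$. By Lemma~\ref{lemgood}(e) and Taylor's formula, the contribution of this part is
\begin{equation}\label{m3}
\approx\rho'\int\kappa\beta\,\big(\nabla(\mu+\lambda)\cdot\nabla\big)v\cdot z.
\end{equation}
We add \eqref{m1}, \eqref{m2} and \eqref{m3}, and use $\kappa\nabla\lambda=\nabla c$ and $\mathbf J=-\rho'm(c)\nabla\mu$. The sum is
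\[
\int\kappa\big(\beta-b(c)\big)\big(\rho'(\nabla\mu\cdot\nabla)v\cdot z-\ell\,\nabla v:\nabla z\big)\approx0,
\]
which proves \eqref{claim}. This cancellation determines both $\mathbf J$ and $\ell$.

By \eqref{claim} and the Hahn--Banach theorem, there are vectors $\mathsf a_{ij}$, independent of $P$, such that $N^{-1}\sum_{i<j}\omega_{ij}|\mathsf a_{ij}|^2\le C(q+r)^2$ and
\[
\cR_1(u)\le\frac1N\sum_{i<j}\omega_{ij}\,\mathsf a_{ij}\cdot u_{ij}+C(q+Q+r)\|\bar u\|.
\]
Now \eqref{ibp} and Young's inequality give
\begin{equation}\label{R1}
\int\cR_1(u)f\,dP\le\int\Big(\tfrac12\cD+c_2Q^2+C\big(r+q^2+\|\bar u\|^2\big)\Big)f\,dP.
\end{equation}

\medskip\noindent\textbf{Step 4: The quadratic terms.}
If $\sigma_i\ne\sigma_j$, then $\ell=\frac{\rho'^2}{4\bar\rho^2}\theta(M_i+M_j)$. Expanding $a_{ij}(u)^2$ thus gives
\[
\cR_2=\av{\mathsf B_i:(M_iu_i\otimes u_i-\theta I)}+\mathcal B_1,
\]
with bounded symmetric matrices $\mathsf B_i=\mathsf B_i(t,x,\sigma)$ and a short-range form $\mathcal B_1$. Let
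\[
\mathsf a_i=\frac{M_i\mathsf B_iu_i}{\sum_{j\ne i}\omega_{ij}},\qquad\text{so that}\qquad|\mathsf a_i|\le Cr^2|u_i|.
\]
We apply \eqref{ibp} with $\mathsf a=\mathsf a_i$, multiply by $\omega_{ij}/N$ and sum over $i\ne j$. This yields
\[
\int\av{\mathsf B_i:(M_iu_i\otimes u_i-\theta I)}f\,dP=\frac1N\sum_{i\ne j}\int\omega_{ij}\,\mathsf a_i\cdot(u_j+\theta\,\partial_{ij}\ln h)f\,dP.
\]
The terms with $u_j$ make up another short-range form $\mathcal B_2$. By Young's inequality and $r^2|u|^2\le\vartheta(u)$,
\begin{equation}\label{R2}
\int\cR_2f\,dP\le\int\Big(\tfrac12\cD+C\av{\vartheta(u_i)}+\mathcal B_1+\mathcal B_2\Big)f\,dP.
\end{equation}
Combining \eqref{R0}, \eqref{R1} and \eqref{R2} proves the proposition with $\mathcal B=\mathcal B_1+\mathcal B_2+C\|\bar u\|^2$.
\end{proof}

\subsection{Completion of the proof}

In \eqref{prod}, we use Proposition~\ref{key} on good configurations. On all other configurations we have $K=1$ and use \eqref{bad}. By Lemma~\ref{lemneg} and \eqref{coerc},
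\[
\frac{d\cF}{dt}+\big(c_1\theta r^{-25/2}-Cr^{-12}\big)\int Kf\le C\cF.
\]
For large $N$, the bracket is at least $\frac12c_1\theta r^{-25/2}$. Let $\mathfrak m=\int f_t$. Gronwall's lemma, \eqref{init} and \eqref{mass} give
\[
\cF(t)\le Cr,\qquad 1-\mathfrak m\le C\sqrt r\qquad\text{for all }t\in[0,T].
\]
Since $f_t\le f_t^N$, Lemma~\ref{lemneg} implies
\[
\mathbb E\min\big\{1,\cZ^{1/2}\big\}\le1-\mathfrak m+\Big(\int\cZ f\Big)^{1/2}\le C\sqrt r.
\]

The symmetric probability density $f_t/\mathfrak m$ has relative entropy $N\mathcal H/\mathfrak m-\ln\mathfrak m\le CNr$ with respect to $g_t^{\otimes N}$. We split the particles into $\lfloor N/k\rfloor$ disjoint blocks of size $k$. By superadditivity of the relative entropy with respect to product measures, the $k$-particle marginal of $f_t/\mathfrak m$ has relative entropy at most $Ckr$. Pinsker's inequality and the bound $\|f_t^N-f_t/\mathfrak m\|_{L^1}\le2(1-\mathfrak m)$ give the second estimate in \eqref{main}.\hfill$\Box$

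\section{Proof of Theorem~\ref{thm2}}\label{sec5}

The rates in \cite[Theorem~3.3]{HKP} hold in weak norms and do not provide separation uniformly in $\eps$. To apply Theorem~\ref{thm1}, we need uniform smoothness and separation. For smooth data on the torus, both follow from a perturbation argument.

\paragraph{Step 1: Uniform estimates for the nonlocal Model~H.}
For small $\eps>0$, let $(v_\eps,c_\eps)$ solve the nonlocal Model~H with the same initial data as $(v,c)$. The equation for $c_\eps$ is quasilinear parabolic of second order, with diffusion coefficient $m(F''(c_\eps)+\int J_\eps-\theta_0)\ge m\theta$. Modulo gradients, the capillary force is $c_\eps\nabla J_\eps*c_\eps$. By standard parabolic theory, a smooth solution exists locally in time. It can be continued as long as it stays separated from $\pm1$ and its Sobolev norms stay bounded.

Let $w=v_\eps-v$, $e=c_\eps-c$ and $y_s=\bar\rho\|w\|_{H^s}^2+\|e\|_{H^{s+1}}^2$ for integers $s\ge3$. Fix $y_*\in(0,1]$ such that $y_3\le y_*$ implies $|c_\eps|\le\frac12(1+\max|c|)$. We work on the maximal interval on which $y_3\le y_*$. With the Leray projector $\mathbf P$ and the splitting from \ref{A1},
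\[
\partial_te=m\Div\big(F''(c_\eps)\nabla e\big)+m\Delta Ae+h_1,\qquad \bar\rho\,\partial_tw=\nu\Delta w+\mathbf Ph_2,
\]
where
\begin{align*}
h_1&=m\Div\big((F''(c_\eps)-F''(c))\nabla c\big)+m\Delta\big(Re+(\cL_\eps+\Delta)c\big)-v_\eps\cdot\nabla e-w\cdot\nabla c,\\
h_2&=(\cL_\eps c_\eps)\nabla c_\eps+\Delta c\,\nabla c-\bar\rho\big((v_\eps\cdot\nabla)w+(w\cdot\nabla)v\big).
\end{align*}
Moser's product and commutator estimates and \eqref{symb} give, uniformly in $\eps$,
\[
\|h_1\|_{H^s}+\|h_2\|_{H^{s-1}}+\sum_{l\le s+1}\big\|\nabla^l\big(F''(c_\eps)\nabla e\big)-F''(c_\eps)\nabla^l\nabla e\big\|\le C_s\big(y_s^{1/2}+\eps^2\big).
\]
We test the equation for $e$ with $e$ in $H^{s+1}$ and the equation for $w$ with $w$ in $H^s$. Since $F''\ge\theta$ and $A\ge0$,
\[
\tfrac12y_s'+m\theta\|\nabla e\|_{H^{s+1}}^2+\nu\|\nabla w\|_{H^s}^2\le C_s\big(y_s^{1/2}+\eps^2\big)\big(\|e\|_{H^{s+2}}+\|w\|_{H^{s+1}}\big).
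\]
Hence $y_s'\le C_s(y_s+\eps^4)$. As $y_s(0)=0$, we obtain $y_s\le C_s\eps^4$ for every $s\ge3$. For $\eps\le\eps_0$ with $\eps_0$ small, this gives $y_3\le y_*/2$, so the estimates extend to all of $[0,T]$.

\paragraph{Step 2: Completion of the proof.}
By Step~1, the nonlocal solutions are regular on $[0,T]$, and their separation constants and spatial derivatives are controlled uniformly in $\eps\le\eps_0$. The equations give uniform bounds on the time derivatives and on the mean-free pressures. By Remark~\ref{remJ}, Theorem~\ref{thm1} applies to $(v_\eps,c_\eps)$ with $C$ and $N_0$ independent of $\eps$. Since $\|v_\eps-v\|+\|c_\eps-c\|\le C\eps^2$, the claim follows from the triangle inequality.\hfill$\Box$

\end{document}
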